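\documentclass[reqno,12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[norelsize,ruled,vlined]{algorithm2e}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gh}{\widehat{G}}

\begin{document}

\title{Phase retrieval from a bounded number of masked power spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In diffraction imaging, the phase that a detector loses can be recovered by recording the power spectra of several masked copies of the signal.
Bandeira, Chen and Mixon showed that $\mathcal{O}(\log M)$ masks allow every signal of length $M$ to be reconstructed efficiently from noiseless data.
In this paper, we show that twenty masks suffice, on any finite abelian group of order $M$, and we prove a stability guarantee that holds for all signals at once.
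Reconstruction reduces to a singular vector computation, and it amplifies noise by at most $\exp(\mathcal{O}(\log^2M))$.
Amplification by a power of $M$ is unavoidable with any bounded number of masks.
We also find the exact number of masks needed for injectivity on images: almost every choice of four masks determines every $M_1\times M_2$ image, and three masks never do when there are at least nine pixels.
\end{abstract}

\maketitle

\section{Introduction}

A detector in the far field of an illuminated object records the power spectrum of that object, and \textit{phase retrieval} is the problem of recovering the object from such data.
A single power spectrum leaves many candidates.
Cand\`{e}s, Eldar, Strohmer and Voroninski~\cite{CandesESV:13} proposed to distinguish between them by repeating the experiment with different masks, each of which multiplies the signal pointwise before the Fourier transform is taken.
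Every mask costs an exposure, and so one would like to use as few as possible.

Bandeira, Chen and Mixon~\cite{BandeiraCM:14} constructed at most $2\cdot10^5\log M$ masks from which every signal in $\C^M$ can be reconstructed efficiently.
They showed that the logarithm is inherent in their graph construction, and they left stability as an open problem.
The journal version of their paper also gives four masks for signals whose Fourier transform has no zeros.
Much of the later work concerns masks with independent entries.
Here, the semidefinite program PhaseLift was shown to succeed with $\mathcal{O}(\log^4M)$ masks by Cand\`{e}s, Li and Soltanolkotabi~\cite{CandesLS:15}, with $\mathcal{O}(\log^2M)$ by Gross, Krahmer and Kueng~\cite{GrossKK:17}, and recently with $\mathcal{O}(\log M)$ by Huang and Li~\cite{HuangL:26}.
Cai, Jin, Wu and Xia~\cite{CaiJWX:26} then obtained nearly optimal error bounds with $\mathcal{O}(\log M)$ masks.
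In these results, the signal is fixed before the masks are drawn.
There is a matching lower bound in~\cite{GrossKK:17}, but it applies to a particular distribution of masks with finitely many values.

For injectivity alone, the logarithm is easy to remove in one dimension.
A polynomial is determined up to phase by its modulus on two concentric circles (see~\cite{ChalendarP:24,Perez:20}, and see~\cite{BodmannH:15} for a frame built from two circles).
If its degree is less than $M$, these moduli can be interpolated from the power spectra for the four masks $\{\alpha^j\}_{j=0}^{M-1}$ with $\alpha\in\{1,e^{\pi i/M},r,re^{\pi i/M}\}$ and $0<r<1$.
We do not regard this observation as new, and it has two shortcomings.
First, it is exponentially unstable.
The polynomials $(\frac{1+z}{2})^{M-1}\pm(\frac{1-z}{2})^{M-1}$ have orthogonal coefficient vectors of norm at least $M^{-1/2}$, yet their squared moduli differ by at most $2^{3-M}$ on the whole unit disk.
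Second, the interpolation step doubles the number of masks with each additional dimension, and so the argument does not give four masks for images.
This paper addresses both issues.

Let $G$ be a finite abelian group of order $M\geq2$, and let $\Gh$ denote its group of characters.
Given masks $d_1,\ldots,d_K\in\C^G$, we measure a signal $x\in\C^G$ by
\begin{equation*}
\mathcal{A}(x)_{k,\chi}:=\bigg|\sum_{j\in G}d_k(j)x(j)\chi(j)\bigg|^2
\qquad
\forall k\in\{1,\ldots,K\},~\chi\in\Gh.
\end{equation*}
Each mask gives $M$ numbers, so there is no oversampling.
Up to normalization, $G=\Z_M$ is the model of~\cite{BandeiraCM:14}, while $G=\Z_{M_1}\times\Z_{M_2}$ models images.
We say the masks are \textit{injective} if $\mathcal{A}(x)$ always determines $xx^*$, that is, if it determines $x$ up to a global phase.
Throughout, $\|\cdot\|$ denotes the Euclidean norm of a vector or the operator norm of a matrix.

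Our main result (Theorem~\ref{theorem.main}) gives twenty masks with entries in the unit disk, together with an efficient algorithm, such that
\begin{equation*}
\|\hat{x}\hat{x}^*-xx^*\|\leq e^{C\log^2M}\nu
\end{equation*}
for every signal $x$ and every perturbation of $\mathcal{A}(x)$ by at most $\nu$ in each entry.
Here $\hat x$ is the output and $C$ is an absolute constant.
We know of no earlier subexponential guarantee for all signals with a bounded number of masks.
The error is larger than that of~\cite{CaiJWX:26}, but some loss is necessary, since any $K$ masks amplify noise by at least $M^{1/K}-1$ (Theorem~\ref{theorem.lower}).
Our second result (Theorem~\ref{theorem.four}) is that four generic masks are injective on images of every size, which is optimal for $M\geq9$.

In the next section, we describe the algorithm and reduce its analysis to a geometric problem: find a few masks such that every plane of signals is seen faithfully at some frequency.
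In Section~3, we solve this problem with six Gaussian masks and deduce the main result.
In Section~4, we use elliptic functions to treat four masks, and we find along the way that eight masks suffice for our algorithm to recover every image from noiseless data.
Section~5 lists what remains open.

\section{How to linearize Fourier masks}

The method of~\cite{BandeiraCM:14} propagates relative phases along a graph on the frequencies, and the logarithm arises because this graph must be an expander.
We will not compare different frequencies at all.
Instead, we fix $B\geq2$ \textit{base masks} $g_1,\ldots,g_B\in\C^G$, write $g(j):=(g_1(j),\ldots,g_B(j))^\top$, and define for each frequency $\chi$ the linear map
\begin{equation*}
\Phi_\chi\colon\C^G\to\C^B,
\qquad
\Phi_\chi x:=\sum_{j\in G}\chi(j)x(j)g(j).
\end{equation*}
Our measurements will reveal each vector $\Phi_\chi x$ up to its own phase.
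The requirement that $\Phi_\chi y$ be parallel to $\Phi_\chi x$ for all $\chi$ is then a known linear system in $y$.
This way of linearizing goes back to the vectorial phase retrieval of Raz, Dudovich and Nadler~\cite{RazDN:13}; see also~\cite{KornprobstPKE:20}.
Our task is to make the system well conditioned for every $x$, and the following property will be enough:

\begin{definition}
The base masks \textit{$\varepsilon$-separate planes} if for every two-dimensional subspace $V\subseteq\C^G$, there is a $\chi\in\Gh$ such that $\|\Phi_\chi v\|\geq\varepsilon\|v\|$ for all $v\in V$.
They are \textit{normalized} if $\sum_{j\in G}\|g(j)\|^2\leq1$.
\end{definition}

Normalized base masks satisfy $\|\Phi_\chi\|\leq1$, and so $\varepsilon\leq1$ in this case.

There are explicit unit vectors $\varphi_1,\ldots,\varphi_K\in\C^B$ with $K=4B-4$ such that $\{|\varphi_k^*u|^2\}_{k=1}^K$ determines $uu^*$ for every $u\in\C^B$~\cite{BodmannH:15,FickusMNW:14}.
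We fix one such ensemble for each $B$ and measure with the masks
\begin{equation}
\label{eq.masks}
d_k(j):=\varphi_k^*g(j),\qquad k\in\{1,\ldots,4B-4\}.
\end{equation}
Windows for the short-time Fourier transform are combined in the same way in~\cite{GrohsLR:22}.
With this choice, $\mathcal{A}(x)_{k,\chi}=|\varphi_k^*\Phi_\chi x|^2$, and $|d_k(j)|\leq1$ if the base masks are normalized.
Each frequency now poses a phase retrieval problem of fixed size, which is stable by a standard compactness argument:

\begin{lemma}
\label{lemma.local}
Let $\|\cdot\|_*$ denote the trace norm.
There is a constant $C_B$ such that
\begin{equation*}
\|uu^*-vv^*\|_*\leq C_B\max_k\big||\varphi_k^*u|^2-|\varphi_k^*v|^2\big|
\qquad\forall u,v\in\C^B.
\end{equation*}
\end{lemma}

\begin{proof}
The matrices $uu^*-vv^*$ are precisely the self-adjoint matrices with at most one positive and at most one negative eigenvalue, and these form a closed cone.
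The continuous function $H\mapsto\max_k|\varphi_k^*H\varphi_k|$ is positive on the members of this cone with $\|H\|_*=1$, and so it has a positive minimum there.
\end{proof}

\begin{algorithm}[ht]
\caption{Reconstruction from the masks \eqref{eq.masks}}
\label{algorithm.main}
\SetAlgoLined
\KwIn{Real numbers $m_{k,\chi}$ approximating $\mathcal{A}(x)_{k,\chi}$}
\KwOut{Estimate $\hat{x}$ of $x$ up to a global phase}
\For{$\chi\in\Gh$}{
Find $v_\chi\in\C^B$ minimizing $\max_k\big||\varphi_k^*v_\chi|^2-m_{k,\chi}\big|$\\
$N_\chi\leftarrow\|v_\chi\|^2I-v_\chi v_\chi^*$
}
Find a unit vector $y\in\C^G$ minimizing $\sum_\chi\|N_\chi\Phi_\chi y\|^2$\\
Output $\hat{x}=\big(\sum_\chi\|v_\chi\|^2\big/\sum_\chi\|\Phi_\chi y\|^2\big)^{1/2}y$
\end{algorithm}

We reconstruct with Algorithm~\ref{algorithm.main}.
Its loop solves $M$ problems whose size does not depend on $M$.
The vector $y$ is a least singular vector of a $BM\times M$ matrix, which costs $\mathcal{O}(M^3)$ operations in the usual accounting of numerical linear algebra.

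\begin{lemma}
\label{lemma.algorithm}
Suppose the base masks are normalized and $\varepsilon$-separate planes for some $\varepsilon>0$.
If $|m_{k,\chi}-\mathcal{A}(x)_{k,\chi}|\leq\nu$ for all $k$ and $\chi$, then the output of Algorithm~\ref{algorithm.main} satisfies
\begin{equation*}
\|\hat{x}\hat{x}^*-xx^*\|\leq18C_BM^{3/2}\varepsilon^{-5}\nu.
\end{equation*}
\end{lemma}

\begin{proof}
Put $u_\chi:=\Phi_\chi x$, $N_\chi^0:=\|u_\chi\|^2I-u_\chi u_\chi^*$ and $\beta:=2C_B\nu$.
Since $v_\chi$ fits the data at least as well as $u_\chi$ does, Lemma~\ref{lemma.local} gives $\|v_\chi v_\chi^*-u_\chi u_\chi^*\|_*\leq\beta$.
Hence
\begin{equation}
\label{eq.local errors}
\big|\|v_\chi\|^2-\|u_\chi\|^2\big|\leq\beta,
\qquad
\|N_\chi-N_\chi^0\|\leq2\beta.
\end{equation}
Write $x=\|x\|x_0$ with $\|x_0\|=1$.
Since $N_\chi^0\Phi_\chi x_0=0$, the minimality of $y$ gives
\begin{equation*}
\sum_\chi\|N_\chi\Phi_\chi y\|^2\leq\sum_\chi\|N_\chi\Phi_\chi x_0\|^2\leq4M\beta^2,
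\end{equation*}
and so $\|N_\chi^0\Phi_\chi y\|\leq4\sqrt{M}\beta$ for every $\chi$.
Let $\theta$ be the distance from $y$ to $\C x_0$, and take the frequency $\chi$ that the separation property assigns to a plane containing $x_0$ and $y$.
Since $N_\chi^0$ is $\|u_\chi\|^2$ times the orthogonal projection onto $(\Phi_\chi x_0)^\perp$, we get
\begin{equation}
\label{eq.angle}
4\sqrt{M}\beta
\geq\|u_\chi\|^2\min_{c\in\C}\|\Phi_\chi(y-cx_0)\|
\geq\varepsilon^3\|x\|^2\theta.
\end{equation}

It remains to compare norms.
The matrix $P:=\sum_\chi\Phi_\chi^*\Phi_\chi$ satisfies $\varepsilon^2I\preceq P\preceq MI$.
The eigenvalues of $yy^*-x_0x_0^*$ are $\pm\theta$ and zeros, and so $|y^*Py-x_0^*Px_0|\leq M\theta$.
By \eqref{eq.local errors}, the number $\|\hat{x}\|^2y^*Py=\sum_\chi\|v_\chi\|^2$ is within $M\beta$ of $\|x\|^2x_0^*Px_0$.
Therefore
\begin{equation*}
\|\hat{x}\hat{x}^*-xx^*\|
\leq\big|\|\hat{x}\|^2-\|x\|^2\big|+\|x\|^2\theta
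\leq\frac{M\beta+M\|x\|^2\theta}{\varepsilon^2}+\|x\|^2\theta,
\end{equation*}
which is at most $9M^{3/2}\varepsilon^{-5}\beta$ by \eqref{eq.angle}.
\end{proof}

The problem is now to separate planes with $B$ bounded and $\varepsilon$ not too small.

\section{Six random masks separate planes}

In this section, $B=6$ and the entries $g_b(j)$ are independent standard complex Gaussians, so that $\mathbb{E}|g_b(j)|^2=1$.
We will normalize them at the end.
As is usual in bounding least singular values~\cite{RudelsonV:08}, we weigh the size of a net against a small-ball probability.

A count of dimensions explains the number six.
A plane supported on $n$ coordinates has about $2n$ complex parameters.
If it is not separated, then each frequency has a direction in the plane which all of the base masks nearly annihilate.
We spend one base mask to locate these directions, and each of the other five then imposes at least about $n/2$ complex conditions.
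To make this count quantitative, we must allow for directions that cluster and for coordinates of very different sizes.
The first lemma removes the clustering.
It is a truncated form of Forster's radial isotropic position~\cite{Forster:02}.
For a matrix $Y\in\C^{G\times2}$, we let $Y_j$ denote its $j$th row.

\begin{lemma}
\label{lemma.balance}
Take $0<\varepsilon<1$.
Suppose that $\|\Phi_\chi\|\leq4M$ for all $\chi$ and that the base masks do not $\varepsilon$-separate planes.
Then there exist $Y\in\C^{G\times2}$ with $\|Y\|=1$ and unit vectors $\eta_\chi\in\C^2$ such that
\begin{equation*}
\|\Phi_\chi Y\eta_\chi\|\leq5M\varepsilon\quad\forall\chi\in\Gh,
\qquad
\frac{1}{M}\sum_\chi|Y_j\eta_\chi|^2\geq\frac12\|Y_j\|^2\quad\forall j\in G.
\end{equation*}
\end{lemma}

\begin{proof}
By assumption, there exist $X\in\C^{G\times2}$ with orthonormal columns and unit vectors $\xi_\chi\in\C^2$ such that $\|\Phi_\chi X\xi_\chi\|<\varepsilon$ for all $\chi$.
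Let $Q$ minimize
\begin{equation*}
\Psi(Q):=\frac1M\sum_\chi\log(\xi_\chi^*Q\xi_\chi)
\end{equation*}
over the compact set of positive definite $2\times2$ matrices with $\det Q=1$ and $\|Q\|\leq1/\varepsilon$.
Denote the eigenvalues of $Q$ by $1/\lambda\leq\lambda$, and let $w$ be a unit eigenvector for $1/\lambda$.
Define
\begin{equation*}
\eta_\chi:=\frac{Q^{1/2}\xi_\chi}{\|Q^{1/2}\xi_\chi\|},
\qquad
\Gamma:=\frac1M\sum_\chi\eta_\chi\eta_\chi^*,
\qquad
A:=(\lambda Q)^{-1/2}=ww^*+\frac{1}{\lambda}(I-ww^*).
\end{equation*}
Then $A\eta_\chi$ is a multiple of $\xi_\chi$ of norm at most $1$, and so $\|\Phi_\chi XA\eta_\chi\|<\varepsilon$.
For any self-adjoint $H$ with trace zero, the matrix $Q^{1/2}e^{sH}Q^{1/2}$ has determinant $1$, and
\begin{equation*}
\frac{d}{ds}\Psi(Q^{1/2}e^{sH}Q^{1/2})\Big|_{s=0}=\operatorname{Tr}[H\Gamma].
\end{equation*}

If $\lambda<1/\varepsilon$, then this derivative vanishes for every such $H$.
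Since $\operatorname{Tr}\Gamma=1$, it follows that $\Gamma=I/2$, and we may take $Y:=XA$.

If $\lambda=1/\varepsilon$, then the perturbation with $H=2ww^*-I$ is feasible for small $s\geq0$, and so $w^*\Gamma w\geq1/2$.
In this case we take $Y:=Xww^*$.
Each row of $Y$ is a multiple of $w^*$, which gives the second inequality.
Since $\|XA-Y\|=\varepsilon$, we also have $\|\Phi_\chi Y\eta_\chi\|\leq\varepsilon+4M\varepsilon\leq5M\varepsilon$.
\end{proof}

Next, we round a multiple of $Y$ to a matrix of Gaussian integers.
We choose the scale so that at least half of the surviving rows are very long.
This is the only step in which we lose more than a power of $M$.

\begin{lemma}
\label{lemma.round}
Take $D\geq1$, and assume the hypotheses of Lemma~\ref{lemma.balance} with $\varepsilon=M^{-1-2D(1+\log_2M)}$.
Then there exist a nonzero $Z\in\Z[i]^{G\times2}$ and unit vectors $\eta_\chi\in\C^2$ such that, with $S:=\{j:Z_j\neq0\}$,
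\begin{itemize}
\item[(i)] $\|\Phi_\chi Z\eta_\chi\|\leq10^4M^2$ for every $\chi\in\Gh$,
\item[(ii)] $\big(\frac1M\sum_\chi|Z_j\eta_\chi|^2\big)^{1/2}\geq0.7\|Z_j\|$ for every $j\in S$,
\item[(iii)] $\prod_{j\in S}\|Z_j\|\geq M^{D|S|}$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $Y$ and $\eta_\chi$ from Lemma~\ref{lemma.balance}.
Put $\tau_\ell:=M^{-1-2D\ell}$, and let $n_\ell$ be the number of rows with $\|Y_j\|\geq\tau_\ell$.
Since $\|Y\|=1$, we have $1\leq n_0\leq n_1\leq\cdots\leq M$, and so $n_{\ell+1}\leq2n_\ell$ for some integer $0\leq\ell\leq\log_2M$.
Set $\tau:=\tau_{\ell+1}$, which is at least $\varepsilon$, and set $W:=1000Y/\tau$.
If $\|Y_j\|\geq\tau$, let $Z_j$ be a point of $\Z[i]^2$ nearest to $W_j$, so that $\|Z_j-W_j\|\leq1$ and $\|Z_j\|\geq999\|Y_j\|/\tau$.
Otherwise, let $Z_j:=0$.
Then $|S|=n_{\ell+1}$.

Every row of $Z-W$ has norm at most $1000$, and so
\begin{equation*}
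\|\Phi_\chi Z\eta_\chi\|\leq\frac{5000M\varepsilon}{\tau}+4M\cdot1000\sqrt{M}\leq10^4M^2,
\end{equation*}
proving (i).
By the triangle inequality, the left-hand side of (ii) is at least $(\|Z_j\|-1)/\sqrt2-1$, and this exceeds $0.7\|Z_j\|$ because $\|Z_j\|\geq999$.
Finally, all rows indexed by $S$ have norm at least $1$, and at least $n_\ell\geq|S|/2$ of them have norm at least $\tau_\ell/\tau=M^{2D}$.
This proves (iii).
\end{proof}

We intend to take a union bound over $Z$.
Each row ranges over a lattice of real dimension $4$, and so the point of the following estimate is that its exponent $9/2$ is larger than $4$:

\begin{lemma}
\label{lemma.single}
There is an absolute constant $C_0$ with the following property.
Fix a nonzero $Z\in\C^{G\times2}$, let $S$ index its nonzero rows, and put $n:=|S|$.
Then the probability that there exist unit vectors $\eta_\chi$ satisfying (i) and (ii) of Lemma~\ref{lemma.round} is at most
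\begin{equation*}
M^{C_0n}\prod_{j\in S}\|Z_j\|^{-9/2}.
\end{equation*}
\end{lemma}

The proof uses a small-ball inequality in which every coordinate contributes at its own scale:

\begin{lemma}
\label{lemma.small ball}
Let $A$ be a matrix with $\|A\|\leq1$ whose columns $a_1,\ldots,a_n$ satisfy $\|a_j\|^2\geq\theta>0$, and let $\Delta=\operatorname{diag}\{h_j\}_{j=1}^n$ with every $h_j>0$.
If $\gamma_1,\ldots,\gamma_5$ are independent standard complex Gaussian vectors in $\C^n$, then for every $\sigma>0$,
\begin{equation*}
\operatorname{Pr}\bigg(\sum_{b=1}^5\|A\Delta\gamma_b\|^2\leq\sigma^2\bigg)
\leq e\prod_{j=1}^n\Big(\frac{\sigma}{h_j}\Big)^{10\theta}.
\end{equation*}
\end{lemma}

\begin{proof}
By scaling, we may take $\sigma=1$.
Let $\{w_\ell\}$ be an orthonormal eigenbasis of $A\Delta^2A^*$, and put $p_{\ell j}:=|w_\ell^*a_j|^2$.
Then $\sum_jp_{\ell j}=\|A^*w_\ell\|^2\leq1$ and $\sum_\ell p_{\ell j}\geq\theta$.
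By concavity of the logarithm,
\begin{equation*}
\log\det(I+A\Delta^2A^*)
=\sum_\ell\log\Big(1+\sum_jp_{\ell j}h_j^2\Big)
\geq\sum_{\ell,j}p_{\ell j}\log(1+h_j^2)
\geq2\theta\sum_j\log h_j.
\end{equation*}
Since $\mathbb{E}\exp(-\|A\Delta\gamma_b\|^2)=\det(I+A\Delta^2A^*)^{-1}$, the result follows by applying Markov's inequality to $\exp(-\sum_b\|A\Delta\gamma_b\|^2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma.single}]
There are too many choices of $\eta=\{\eta_\chi\}_{\chi\in\Gh}$ for a direct union bound.
We first reduce to coarse information about at most $n$ of these vectors.
Given $R\subseteq\Gh$ and vectors $\zeta=\{\zeta_\chi\}_{\chi\in R}$ in $\C^2$, define the $R\times S$ matrix
\begin{equation*}
T(\zeta)_{\chi,j}:=\frac{1}{\sqrt M}\chi(j)\frac{Z_j\zeta_\chi}{\|Z_j\|}.
\end{equation*}
This matrix is linear in $\zeta$.
For $c\in\C^S$, Parseval's identity gives
\begin{equation*}
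\sum_{\chi\in\Gh}\bigg\|\frac1{\sqrt M}\sum_{j\in S}\chi(j)c_j\frac{Z_j}{\|Z_j\|}\bigg\|^2=\|c\|^2,
\end{equation*}
and so the Cauchy--Schwarz inequality implies
\begin{equation}
\label{eq.contraction}
\|T(\zeta)\|\leq\max_{\chi\in R}\|\zeta_\chi\|.
\end{equation}

Set $\delta:=1/(200M)$ and $\rho:=2\cdot10^4M^2$.
Fix a $(\delta/2)$-net $\mathcal{N}$ in the unit sphere of $\C^2$ with $|\mathcal{N}|\leq(1+4/\delta)^4$, and for each $a\in\mathcal{N}$, fix a unit vector $a^\perp$ orthogonal to $a$.
A \textit{pattern} is a set $R\subseteq\Gh$ with $1\leq|R|\leq n$, together with a point $a_\chi\in\mathcal{N}$ for each $\chi\in R$.
Since $M\geq2$, the number of patterns is at most $M^{C_1n}$ for an absolute constant $C_1$.
Given a pattern and $t\in\C^R$, write $\zeta_\chi(t):=a_\chi+t_\chi a_\chi^\perp$.
Call the pattern \textit{admissible} if there is a matrix $L$ with $\|L\|\leq M$ such that, whenever $\|t\|_\infty\leq\delta$, the matrix $LT(\zeta(t))$ has norm at most $1$ and all of its columns have squared norm at least $0.45$.
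Admissibility does not involve the base masks, and we fix such an $L$ for each admissible pattern.
To each pattern we associate the event
\begin{equation*}
\mathcal{E}:=\Big\{\exists\,t\in\C^R\text{ such that }\|t\|_\infty\leq\delta\text{ and }\|\Phi_\chi Z\zeta_\chi(t)\|\leq\rho~~\forall\chi\in R\Big\}.
\end{equation*}

We claim that if some $\eta$ satisfies (i) and (ii), then $\mathcal{E}$ occurs for some admissible pattern.
By \eqref{eq.contraction} and (ii), the $\Gh\times S$ matrix $T(\eta)$ has norm at most $1$, and its columns have norm at least $0.7$.
Among the sets of rows which form a basis for its row space, let $R$ index one of maximal volume.
Then $1\leq|R|\leq n$.
By Cramer's rule, $T(\eta)=L_0T(\eta|_R)$ for a matrix $L_0$ whose entries have modulus at most $1$, and so $\|L_0\|\leq M$.
For each $\chi\in R$, pick $a_\chi\in\mathcal{N}$ within $\delta/2$ of $\eta_\chi$.
Whenever $\|t\|_\infty\leq\delta$, we have $\|\zeta_\chi(t)-\eta_\chi\|\leq2\delta$, and so \eqref{eq.contraction} gives
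\begin{equation*}
\|L_0T(\zeta(t))-T(\eta)\|\leq2\delta M=0.01.
\end{equation*}
Since $(0.69/1.01)^2>0.45$, the matrix $L_0/1.01$ shows that this pattern is admissible.
Moreover, $\eta_\chi=c_\chi(a_\chi+t_\chi a_\chi^\perp)$ with $|c_\chi-1|\leq\delta/2$ and $|c_\chi t_\chi|\leq\delta/2$.
Thus $|c_\chi|\geq1/2$ and $|t_\chi|\leq\delta$, and (i) implies that $\mathcal{E}$ occurs.
This proves the claim.

Now fix an admissible pattern.
To bound $\operatorname{Pr}(\mathcal{E})$, we use the first base mask to locate $t$.
Define $p_\chi:=\Phi_\chi Za_\chi$ and $q_\chi:=\Phi_\chi Za_\chi^\perp$ in $\C^6$, and let
\begin{equation*}
\mathcal{E}':=\mathcal{E}\cap\Big\{|q_\chi(1)|\geq\delta\|q_\chi\|~~\forall\chi\in R\Big\}.
\end{equation*}
Let $U$ be a uniformly random $6\times6$ unitary matrix, independent of the base masks.
Replacing every $g(j)$ by $Ug(j)$ preserves both the distribution of the base masks and the event $\mathcal{E}$, and it replaces $q_\chi$ by $Uq_\chi$.
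For fixed $q\neq0$, we have
\begin{equation*}
\operatorname{Pr}\Big(|(Uq)(1)|<\delta\|q\|\Big)=1-(1-\delta^2)^5\leq5\delta^2.
\end{equation*}
Averaging over $U$ therefore gives $\operatorname{Pr}(\mathcal{E}')\geq(1-5M\delta^2)\operatorname{Pr}(\mathcal{E})\geq\frac12\operatorname{Pr}(\mathcal{E})$.

Let $t^0_\chi$ minimize $|p_\chi(1)+sq_\chi(1)|$ over $|s|\leq\delta$, taking $t^0_\chi=0$ if $q_\chi(1)=0$.
Then $t^0$ depends only on $g_1$.
Suppose $\mathcal{E}'$ occurs, and take $t$ as in the definition of $\mathcal{E}$.
Both $s=t_\chi$ and $s=t_\chi^0$ satisfy $|p_\chi(1)+sq_\chi(1)|\leq\rho$, and so $|t_\chi-t^0_\chi||q_\chi(1)|\leq2\rho$.
It follows that
\begin{equation*}
\|\Phi_\chi Z\zeta_\chi(t^0)\|
\leq\rho+|t_\chi-t_\chi^0|\|q_\chi\|
\leq\frac{3\rho}{\delta}
\qquad\forall\chi\in R.
\end{equation*}
With $\Delta:=\operatorname{diag}\{\|Z_j\|\}_{j\in S}$, the $b$th entry of $\Phi_\chi Z\zeta_\chi(t^0)$ equals $\sqrt M$ times the $\chi$th entry of $T(\zeta(t^0))\Delta g_b|_S$.
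Since $|R|\leq M$ and $\|L\|\leq M$, the event $\mathcal{E}'$ therefore implies
\begin{equation*}
\sum_{b=2}^6\big\|LT(\zeta(t^0))\Delta g_b|_S\big\|^2\leq\sigma^2,
\qquad
\sigma:=\frac{3M\rho}{\delta}=1.2\cdot10^7M^4.
\end{equation*}
Conditioned on $g_1$, the matrix $A:=LT(\zeta(t^0))$ is fixed, and by admissibility, it satisfies the hypotheses of Lemma~\ref{lemma.small ball} with $\theta=0.45$.
Hence
\begin{equation*}
\operatorname{Pr}(\mathcal{E})\leq2\operatorname{Pr}(\mathcal{E}')\leq2e\,\sigma^{9n/2}\prod_{j\in S}\|Z_j\|^{-9/2}.
\end{equation*}
Summing over the admissible patterns completes the proof.
\end{proof}

Lemmas~\ref{lemma.round} and~\ref{lemma.single} together solve the problem posed in the previous section:

\begin{theorem}
\label{theorem.separate}
There is an absolute constant $C$ such that, with probability at least $1-1/M$, the six base masks $g_b/(4M)$ are normalized and $\varepsilon$-separate planes with $\varepsilon=e^{-C\log^2M}$.
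\end{theorem}

\begin{proof}
Since $\mathbb{E}\sum_j\|g(j)\|^2=6M$, Markov's inequality gives $\sum_j\|g(j)\|^2\leq16M^2$ with probability at least $1-1/(2M)$.
On this event, $\|\Phi_\chi\|\leq4M$ for all $\chi$, and the rescaled base masks are normalized.

The sum $C_2:=\sum_{z\in\Z[i]^2\setminus\{0\}}\|z\|^{-17/4}$ is finite.
If $Z$ has $n$ nonzero rows and satisfies (iii) of Lemma~\ref{lemma.round}, then
\begin{equation*}
\prod_{j\in S}\|Z_j\|^{-9/2}\leq M^{-Dn/4}\prod_{j\in S}\|Z_j\|^{-17/4}.
\end{equation*}
There are at most $M^n$ choices of $S$ with $|S|=n$.
By Lemma~\ref{lemma.single}, the conclusion of Lemma~\ref{lemma.round} therefore holds with probability at most
\begin{equation*}
\sum_{n\geq1}\big(C_2M^{1+C_0-D/4}\big)^n.
\end{equation*}
For a sufficiently large absolute constant $D$, this is at most $1/(2M)$ for every $M\geq2$.
Outside of the two exceptional events, Lemma~\ref{lemma.round} shows that $g_1,\ldots,g_6$ separate planes with parameter $M^{-1-2D(1+\log_2M)}$.
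Rescaling divides this parameter by $4M$.
\end{proof}

We now feed these base masks into the construction of Section~2:

\begin{theorem}
\label{theorem.main}
There is an absolute constant $C$ such that the following holds for every finite abelian group $G$ of order $M\geq2$.
Draw independent standard complex Gaussian vectors $g(j)\in\C^6$ for $j\in G$, and form the twenty masks
\begin{equation*}
d_k(j):=\frac{1}{4M}\varphi_k^*g(j),\qquad k\in\{1,\ldots,20\}.
\end{equation*}
With probability at least $1-1/M$, these masks have entries in the unit disk and have the following property.
For every $x\in\C^G$, every $\nu\geq0$ and all data with $|m_{k,\chi}-\mathcal{A}(x)_{k,\chi}|\leq\nu$, the output of Algorithm~\ref{algorithm.main} with base masks $g_b/(4M)$ satisfies
\begin{equation*}
\|\hat{x}\hat{x}^*-xx^*\|\leq e^{C\log^2M}\nu.
\end{equation*}
In particular, the masks are injective, and every signal is recovered up to a global phase from noiseless data.
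\end{theorem}

\begin{proof}
Apply Lemma~\ref{lemma.algorithm} with $B=6$ on the event of Theorem~\ref{theorem.separate}, and enlarge $C$.
\end{proof}

Thus, $\mathcal{O}(\log^2M)$ extra bits of accuracy in the data always suffice, whereas the exponential masks in the introduction require $\Omega(M)$.
Some growth with $M$ is necessary.
As in~\cite[Lemma~19]{GrossKK:17}, the obstruction comes from signals with a single nonzero entry:

\begin{theorem}
\label{theorem.lower}
Take any $K$ masks with entries in the unit disk.
Suppose some reconstruction map satisfies $\|\hat{x}\hat{x}^*-xx^*\|\leq\kappa\nu$ for all $x$, all $\nu\geq0$ and all data within $\nu$ of $\mathcal{A}(x)$ in every entry.
Then $\kappa\geq M^{1/K}-1$.
\end{theorem}

\begin{proof}
Put $q:=\lceil M^{1/K}\rceil-1\geq1$, and divide $[0,1]^K$ into $q^K<M$ cubes of side $1/q$.
There are distinct $j,j'\in G$ for which $\{|d_k(j)|^2\}_{k=1}^K$ and $\{|d_k(j')|^2\}_{k=1}^K$ lie in the same cube.
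Let $x$ and $x'$ be the corresponding standard basis vectors.
Since $\mathcal{A}(x)_{k,\chi}=|d_k(j)|^2$ for every $\chi$, and likewise for $x'$, the average of $\mathcal{A}(x)$ and $\mathcal{A}(x')$ is within $1/(2q)$ of both.
Reconstructing from this average gives $1=\|xx^*-x'x'^*\|\leq\kappa/q$.
\end{proof}

\section{Four masks for images}

In this section, we set noise aside and minimize the number of masks for $G=\Z_{M_1}\times\Z_{M_2}$, where $M=M_1M_2$.
In one dimension, the useful model of a signal is a polynomial, and the frequencies act on its variable by rotation.
For images, we let the frequencies act by translation on a complex torus.
The advantage is that an image remains a function of a single complex variable.

Consider the lattices $\Lambda:=\Z+i\Z$ and $\Lambda_0:=M_1\Z+iM_2\Z$.
We identify $\Lambda/\Lambda_0$ with $\Gh$ by sending $\gamma=\gamma_1+i\gamma_2$ to the character
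\begin{equation*}
\chi_\gamma(j_1,j_2):=e^{2\pi i(\gamma_1j_1/M_1+\gamma_2j_2/M_2)}.
\end{equation*}
Let $\mathcal{L}$ be the space of $\Lambda_0$-periodic meromorphic functions on $\C$ whose poles are all simple and lie in $\Lambda$.
We use three classical facts about elliptic functions (see~\cite[Chapter~7]{Ahlfors:79}).
First, an elliptic function with at most one simple pole per period, and no other poles, is constant.
Second, a nonzero elliptic function has equally many zeros and poles per period, counted with multiplicity, and their sums agree modulo the period lattice.
Third, simple poles can be prescribed with any residues that sum to zero, and so $\dim\mathcal{L}=M$.

\begin{lemma}
\label{lemma.basis}
The space $\mathcal{L}$ has a basis $\{f_j\}_{j\in G}$ such that $f_j(z+\gamma)=\chi_\gamma(j)f_j(z)$ for all $\gamma\in\Lambda$.
\end{lemma}

\begin{proof}
The finite abelian group $\Lambda/\Lambda_0$ acts on $\mathcal{L}$ by translation, and so $\mathcal{L}$ is the direct sum of the joint eigenspaces, which are indexed by $j\in G$.
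The eigenspace for $j=0$ consists of the constants, by the first fact applied to $\Lambda$.
For $j\neq0$, an eigenfunction with no pole at $0$ has no poles at all, and so it is constant, and hence zero.
Thus every eigenspace has dimension at most $1$.
Since $\dim\mathcal{L}=M$, equality holds for each.
\end{proof}

We view members of $\mathcal{L}\otimes\mathcal{L}$ as functions $h(z,w)=\sum_{t=1}^rp_t(z)q_t(w)$ with $p_t,q_t\in\mathcal{L}$.
The smallest possible $r$ is the \textit{rank} of $h$, and it equals the rank of the coefficient matrix of $h$ in any pair of bases.
The next lemma takes the place of interpolation on two circles:

\begin{lemma}
\label{lemma.elliptic}
Put $s:=\sqrt2$ and take $h\in\mathcal{L}\otimes\mathcal{L}$.
\begin{itemize}
\item[(i)] Let $\ell\in\{1,2\}$. If $h(z,z+\ell s)=0$ for all $z\in(s+\Lambda)\cup(2s+\Lambda)$, then $h(z,z+\ell s)$ vanishes identically.
\item[(ii)] If $h$ has rank at most $2$ and $h(z,z+\ell s)$ vanishes identically for two consecutive integers $\ell$, then $h=0$.
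\end{itemize}
\end{lemma}

\begin{proof}
For (i), the function $z\mapsto h(z,z+\ell s)$ is $\Lambda_0$-periodic.
Its poles are simple and lie in $\Lambda\cup(\Lambda-\ell s)$, which consists of $2M$ points modulo $\Lambda_0$.
We are given $2M$ distinct zeros.
If the function is not identically zero, then these two lists must be exactly its poles and its zeros.
Comparing their sums gives $M(3+\ell)s\in\Lambda_0$, which is false because $s$ is irrational.

For (ii), $h$ cannot have rank $1$, since a product of nonzero meromorphic functions is nonzero.
If $h$ has rank $2$, write $h(z,w)=p_1(z)q_1(w)+p_2(z)q_2(w)$ with each pair linearly independent.
Then
\begin{equation*}
\frac{q_2(z+\ell s)}{q_1(z+\ell s)}=-\frac{p_1(z)}{p_2(z)}
\end{equation*}
for both values of $\ell$, and so $q_2/q_1$ has period $s$.
It also has period $M_1$, and these two numbers generate a dense subgroup of $\mathbb{R}$.
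Hence $q_2/q_1$ is constant, contradicting independence.
\end{proof}

This lemma concerns products of two differently masked transforms, which are not intensities.
To pass to intensities, we complexify and use elimination theory, following the approach of Conca, Edidin, Hering and Vinzant~\cite{ConcaEHV:15} to unstructured frames.

\begin{theorem}
\label{theorem.four}
Take $G=\Z_{M_1}\times\Z_{M_2}$.
The quadruples of masks which are not injective lie in a proper real algebraic subset of $(\C^G)^4$.
In particular, four masks drawn from any distribution with a density are injective with probability $1$.
If $M\geq9$, then no three masks are injective.
\end{theorem}

\begin{proof}
Given vectors $d_k,e_k\in\C^G$ for $k\in\{1,2,3,4\}$, consider the following equations in $H\in\C^{G\times G}$:
\begin{equation}
\label{eq.complexified}
\sum_{j,j'\in G}d_k(j)e_k(j')\chi(j-j')H_{jj'}=0
\qquad\forall k\in\{1,2,3,4\},~\chi\in\Gh.
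\end{equation}
Let $\mathcal{W}\subseteq\C^{8M}$ be the set of $(d,e)$ for which there is a nonzero solution of rank at most $2$.
Up to scaling, the nonzero matrices of rank at most $2$ form a projective variety.
By the main theorem of elimination theory, $\mathcal{W}$ is therefore a complex algebraic set.

To see that $\mathcal{W}$ is proper, let $(z_k,w_k)$ run through $(s,2s)$, $(2s,3s)$, $(s,3s)$ and $(2s,4s)$, and take $d_k(j):=f_j(z_k)$ and $e_k(j):=f_{-j}(w_k)$.
Given $H$, define
\begin{equation*}
h(z,w):=\sum_{j,j'\in G}H_{jj'}f_j(z)f_{-j'}(w).
\end{equation*}
By Lemma~\ref{lemma.basis}, the left-hand side of \eqref{eq.complexified} at $\chi=\chi_\gamma$ equals $h(z_k+\gamma,w_k+\gamma)$.
If $H$ is a solution of rank at most $2$, then Lemma~\ref{lemma.elliptic}(i) shows that $h(z,z+s)$ and $h(z,z+2s)$ vanish identically, and Lemma~\ref{lemma.elliptic}(ii) gives $H=0$.
Thus this choice of $(d,e)$ lies outside of $\mathcal{W}$.

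Let $P$ be a nonzero polynomial that vanishes on $\mathcal{W}$.
Then $P(d,\overline d)$ is a nonzero polynomial in the real and imaginary parts of $d$, since it arises from $P$ by an invertible linear change of variables.
If the masks $d$ are not injective, then $\mathcal{A}(x)=\mathcal{A}(y)$ for some $x$ and $y$ with $H:=xx^*-yy^*\neq0$.
This $H$ solves \eqref{eq.complexified} with $e=\overline d$, and so $P(d,\overline d)=0$, as desired.

For the last claim, we use a theorem of Heinosaari, Mazzarella and Wolf~\cite{HeinosaariMW:13}, in the form stated in~\cite[Section~1]{FickusMNW:14}:
$N$ intensity measurements on $\C^M$ are not injective if $N<4M-2\alpha-3$, where $\alpha\leq\log_2M$ is the number of ones in the binary expansion of $M-1$.
Three masks give $N=3M$, and so they fail whenever $M>2\alpha+3$.
This holds for $M=9$, where $\alpha=1$, and for $M\geq10$, where $M>2\log_2M+3$.
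\end{proof}

The above proof supplies no algorithm.
However, the same functions give three base masks which separate planes:

\begin{theorem}
\label{theorem.eight}
Take $G=\Z_{M_1}\times\Z_{M_2}$ and $g_b(j):=cf_j(b\sqrt2)$ for $b\in\{1,2,3\}$, where $c>0$ is small enough that these base masks are normalized.
Then Algorithm~\ref{algorithm.main} recovers every $x\in\C^G$, up to a global phase, from noiseless measurements with the eight masks \eqref{eq.masks}.
\end{theorem}

\begin{proof}
Suppose $x$ and $y$ span a plane on which no $\Phi_\chi$ is injective.
Put $p:=\sum_jx(j)f_j$ and $q:=\sum_jy(j)f_j$, so that $h(z,w):=p(z)q(w)-q(z)p(w)$ has rank $2$.
For every $\gamma\in\Lambda$, the vectors
\begin{equation*}
\Phi_{\chi_\gamma}x=c\{p(bs+\gamma)\}_{b=1}^3,
\qquad
\Phi_{\chi_\gamma}y=c\{q(bs+\gamma)\}_{b=1}^3
\end{equation*}
are linearly dependent, and so $h$ satisfies the hypothesis of Lemma~\ref{lemma.elliptic}(i) with $\ell=1$.
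Thus $h(z,z+s)$ vanishes identically.
So does $h(z,z)$, and this contradicts Lemma~\ref{lemma.elliptic}(ii).

It follows that on each plane, the maximum over $\chi$ of the least singular value of $\Phi_\chi$ is positive.
This quantity is continuous on the compact set of planes, and so the base masks $\varepsilon$-separate planes for some $\varepsilon>0$.
Now apply Lemma~\ref{lemma.algorithm} with $\nu=0$.
\end{proof}

\section{Discussion}

We have replaced the $\mathcal{O}(\log M)$ masks of~\cite{BandeiraCM:14} by a bounded number, keeping efficient recovery of all signals and adding a proof of stability.
The results can be summarized in two statements:
\begin{itemize}
\item[(i)] On every finite abelian group, twenty masks allow efficient recovery of all signals with quasipolynomial noise amplification.
\item[(ii)] For images with at least nine pixels, the smallest number of injective masks is exactly four, and eight masks allow efficient recovery from exact data.
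\end{itemize}
The statement one would most like is that a bounded number of masks gives \textit{polynomial} noise amplification, and we have not proved this.
For twenty masks, the best possible amplification lies between $M^{1/20}-1$ and $M^{\mathcal{O}(\log M)}$.
Our extra logarithm arises because the union bound spends a power of $M$ on each nonzero row, which forces a polynomial gap between the $\log_2M$ scales in Lemma~\ref{lemma.round}.
We also do not know whether four masks can achieve quasipolynomial amplification.
Finally, the argument of Section~4 is limited to groups with two generators, since these are the finite subgroups of a one-dimensional complex torus.
It would be interesting to know whether four generic masks are injective on $\Z_{M_1}\times\Z_{M_2}\times\Z_{M_3}$.

\end{document}
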